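# Symmetrization commutes with Calderón–Lozanovskiĭ spaces, products and multipliers: short direct proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolwicz, Leśnik and Maligranda proved that, under Hardy-type hypotheses, symmetrization of function spaces commutes with the Calderón–Lozanovskiĭ construction, with pointwise products and with pointwise multipliers. We give short direct proofs of these theorems. The first two follow from one explicit formula and use only the definition of the decreasing rearrangement. The third follows from Markov's inequality and the identity $F''=F$. The constant in the first theorem improves, and many hypotheses of the third disappear.

## 1. Introduction

### Notation

Let $I=(0,l)$, $l\in\{1,\infty\}$, with Lebesgue measure $m$. Throughout, $E$ and $F$ are quasi-Banach ideal spaces on $I$, each containing an a.e. positive function. Inequalities between functions hold a.e., and a function outside a space has infinite norm in it.

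The decreasing rearrangement is defined by
$$f^*(t)\le\lambda\iff m\{|f|>\lambda\}\le t .\tag{1}$$
The *symmetrization* of $E$ is $E^{(*)}=\{x: x^*\in E\}$, with $\|x\|_{E^{(*)}}=\|x^*\|_E$. Let $E^\downarrow$ be the cone of nonnegative nonincreasing functions in $E$. Let $A_E\in[1,\infty]$ be the least constant such that $\|f(\cdot/2)\|_E\le A_E\|f\|_E$ on $E^\downarrow$. For $0<r<\infty$ put
$$H_rf(t)=\Big(\frac1t\int_0^t|f(s)|^r\,ds\Big)^{1/r},\qquad H_r^*f(t)=\Big(\int_t^l|f(s)|^r\,\frac{ds}s\Big)^{1/r}.$$
Write $H=H_1$, $H^*=H_1^*$ and $K_E=\|H_r^*\|_{E\to E}$.

A *gauge* is a function $\rho:[0,\infty)^2\to[0,\infty)$ that is nondecreasing in each variable and positively homogeneous of degree one, with $\rho(1,1)>0$. We call it *concave* if $\rho(1,\cdot)$ is concave. The usual Calderón–Lozanovskiĭ functions are concave gauges. For ideal spaces $X,Y$, the Calderón–Lozanovskiĭ space, the product and the multiplier space are defined by finiteness of
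$$\begin{aligned}
\|x\|_{\rho(X,Y)}&=\inf\{\max(\|a\|_X,\|b\|_Y):\ a,b\ge0,\ |x|\le\rho(a,b)\},\\
\|x\|_{X\odot Y}&=\inf\{\|a\|_X\|b\|_Y:\ x=ab\},\\
\|x\|_{M(X,Y)}&=\sup\{\|xy\|_Y:\ \|y\|_X\le1\}.
\end{aligned}$$
The Köthe dual is $X'=M(X,L^1)$.

By the closed graph theorem, $M(X,Y)$ also equals $\{x:xX\subset Y\}$ when $X,Y$ are complete. This applies to symmetrizations, since $E^{(*)}$ is quasi-Banach when $A_E<\infty$ [4, Lemma 1.4].

### The theorems

**Theorem A.** *Let $\rho$ be a gauge. Suppose that $A_E,A_F<\infty$ and that $E^{(*)},F^{(*)}\ne\{0\}$.*

*(i) The space $\rho(E^{(*)},F^{(*)})$ is nonzero, and*
$$\|x\|_{\rho(E,F)^{(*)}}\le C_1\|x\|_{\rho(E^{(*)},F^{(*)})},\qquad C_1=\max(A_E,A_F).$$

*(ii) If $H_r^*$ is bounded on $E$ and $F$ for some $r>0$, then*
$$\|x\|_{\rho(E^{(*)},F^{(*)})}\le C_2\|x\|_{\rho(E,F)^{(*)}},\qquad C_2=\frac{\kappa}{(\ln2)^{1/r}}\max(A_EK_E,A_FK_F).$$
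*Here $\kappa=\max(1,2^{1/r-1})$ if $\rho$ is concave, and $\kappa=2^{1/r}$ in general. In particular, $\rho(E,F)^{(*)}=\rho(E^{(*)},F^{(*)})$ with equivalent quasi-norms.*

**Theorem B.** *Let $F$ be a Banach ideal space with the Fatou property, and let $A_E,A_F<\infty$. Suppose that $H_r^*$ is bounded on $E$ for some $r>0$, and that $H^*$ is bounded on $E\odot F'$, with norm $L$. Then $M(E^{(*)},F^{(*)})=M(E,F)^{(*)}$. More precisely,*
$$A_F^{-1}\|x\|_{M(E^{(*)},F^{(*)})}\le\|x^*\|_{M(E,F)}\le 2^{1+2/r}A_EK_EL\,\|x\|_{M(E^{(*)},F^{(*)})}.$$

### Previous results

The best previous results known to me are those of Kolwicz, Leśnik and Maligranda [6], whose statements and numbering I take from the arXiv text of January 2018. Earlier, they had treated Calderón products of Banach spaces [5, Lemma 4], and Kamińska and Mastyło had treated Köthe duals [3].

**Theorem 1 of [6]** is Theorem A for concave $\rho$, with the larger factor $2^{1/r}$ in place of $(\ln 2)^{-1/r}$. Its proof uses:

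- the Aoki–Rolewicz theorem and an embedding theorem for symmetric $p$-normed spaces;
- Lozanovskiĭ's conjugate function $\hat\rho$ and the identity $\hat{\hat\rho}=\rho$;
- Ryff's theorem [8] on measure-preserving maps, in two cases;
- a separate argument, taken from [5], that $x^*(\infty)=0$.

The later treatment of Calderón products of symmetric spaces by Bekjan and Ospanov [1, §3] also uses measure-preserving maps and cases according to $x^*(\infty)$.

**Theorem 3 of [6]** is the equality in Theorem B under stronger assumptions. In place of $A_E<\infty$, it assumes that $H_r$ is bounded on $E^\downarrow$. This implies $A_E<\infty$, because $f(t/2)\le2^{1/r}H_rf(t)$ for $f\in E^\downarrow$. It also assumes that:

- $E$ is a Banach space, and $E^{(*)}$ and $F^{(*)}$ are normable;
- $H^*$ is bounded on $F$, $H_r^*$ on $F'$, and $H_r$ on $(F')^\downarrow$;
- $E^{(*)}$, $F^{(*)}$, $(F')^{(*)}$ and $((E\odot F')')^{(*)}$ are nonzero.

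Its proof combines Lozanovskiĭ's factorization theorem, the cancellation theorem for multipliers [5, Theorem 4], the product case of Theorem 1, two applications of the duality theorem for symmetrizations, and $F''=F$. I know of no later simplification of either proof.

### What is new

The proof of Theorem A uses none of the tools just listed. The required majorants are written down as functions of $|x|$, and concavity serves only to lower the constant.

The proof of Theorem B is independent of Theorem A(ii). It rests on a simple observation: every $a\in E$ is dominated by an element of $E^\downarrow$ on half of each interval $(0,t)$, and such a set carries half the integral of any nonincreasing function. Of the tools listed, only the classical Lorentz–Luxemburg theorem $F''=F$ remains [7, p. 30]. It says that for a Banach ideal space $F$ with the Fatou property and any measurable $f\ge0$,
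$$\|f\|_F=\sup\Big\{\int_I fz:\ z\ge0,\ \|z\|_{F'}\le1\Big\}.\tag{2}$$

I keep two ideas from [6]. One is the passage from $H$ to $H^*$ in (8) below. The other is the operator
$$Pa(t)=H_r^*a(t/2)=\Big(\int_{t/2}^l a(s)^r\,\frac{ds}{s}\Big)^{1/r}\qquad(a\ge0,\ 0<t\le l),$$
where $Pa(\infty)=0$. The function $Pa$ is nonincreasing, and by the definitions of the constants,
$$\|Pa\|_E\le A_EK_E\|a\|_E.\tag{3}$$
If the right side is finite, then $Pa$ is finite everywhere.

## 2. Proof of Theorem A

### Part (i)

We use the textbook argument for sums [2, Chapter 2]. Let $\varphi\geq 0$ be nondecreasing in each variable, and let $|x|\le\varphi(a,b)$ with $a,b\ge0$ and $a^*,b^*$ finite. By (1), outside a set of measure at most $t$ we have both $a\le a^*(t/2)$ and $b\le b^*(t/2)$. By (1) again,
$$x^*(t)\le\varphi\big(a^*(t/2),b^*(t/2)\big).\tag{4}$$
Taking $\varphi=\rho$ proves the inequality in (i).

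For small $\delta>0$, the function $\chi=\chi_{(0,\delta)}$ lies in $E^{(*)}$ and in $F^{(*)}$. So $\rho(E^{(*)},F^{(*)})$ contains $\rho(\chi,\chi)=\rho(1,1)\chi\ne0$.

### Part (ii)

**Lemma 1.** *Let $x^*\le\rho(a,b)$, where $a,b\ge0$ and $Pa,Pb$ are finite. Put*
$$\tau(s)=m\{t\in I:\ x^*(t)\ge|x(s)|\},\qquad u=(Pa)\circ\tau,\qquad v=(Pb)\circ\tau .$$
*Then $u^*\le Pa$, $v^*\le Pb$, and $|x|\le c\,\rho(u,v)$ with $c=\kappa(\ln2)^{-1/r}$.*

*Proof.* If $|x(s)|\le x^*(t)$, then $\tau(s)\ge t$. Hence $m\{\tau<t\}\le t$ by (1). In particular $\tau>0$ a.e., so $u$ and $v$ are well defined. Since $\{u>Pa(t)\}\subset\{\tau<t\}$, we get $u^*\le Pa$. Likewise $v^*\le Pb$.

Fix $s$ and a finite $t$ with $0<t\le\tau(s)$. Put $\alpha=Pa(t)$, $\beta=Pb(t)$ and $J=(t/2,t)$. In $L^r(J,d\xi/\xi)$, the functions $a$ and $b$ have quasi-norms at most $\alpha$ and $\beta$. A.e. on $J$ we have, with $0/0=0$,
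$$|x(s)|\le x^*\le\rho(a,b)\le\rho(\alpha,\beta)\max(a/\alpha,\,b/\beta).\tag{5}$$
The maximum has quasi-norm at most $2^{1/r}$, and the constant $1$ has quasi-norm $(\ln2)^{1/r}$. So, with $\kappa=2^{1/r}$,
$$|x(s)|\le c\,\rho\big(Pa(t),Pb(t)\big).\tag{6}$$
If $\tau(s)<\infty$, take $t=\tau(s)$. Otherwise let $t\to\infty$. Then $Pa(t),Pb(t)\to0$, so $x(s)=0$. This proves the lemma for general $\rho$.

For concave $\rho$, replace the last bound in (5) by a tangent: $\rho(a,b)\le pa+qb$ on $J$, where $p,q\ge0$ and $p\alpha+q\beta=\rho(\alpha,\beta)$. If $\alpha\beta>0$, take for $\eta\mapsto p+q\eta$ a supporting line of $\rho(1,\cdot)$ at $\beta/\alpha$. If $\alpha\beta=0$, then $a$ or $b$ vanishes on $J$, and $p=\rho(1,0)$, $q=\rho(0,1)$ work. The quasi-triangle inequality in $L^r$ now gives (6) with $\kappa=\max(1,2^{1/r-1})$. ∎

Now let $x^*\le\rho(a,b)$ with $0\le a\in E$ and $0\le b\in F$. Lemma 1 and (3) give $|x|\le\rho(cu,cv)$, where
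$$\|u\|_{E^{(*)}}\le A_EK_E\|a\|_E,\qquad\|v\|_{F^{(*)}}\le A_FK_F\|b\|_F .$$
Taking the infimum over $a,b$ proves the inequality in (ii).

Finally, we record why the functional of $\rho(E^{(*)},F^{(*)})$, and hence the equivalent one of $\rho(E,F)^{(*)}$, is a quasi-norm. The quasi-triangle inequality follows from (4) for sums and from $\rho(a,b)+\rho(a_1,b_1)\le2\rho(a+a_1,b+b_1)$. The functional vanishes only at $0$ by (4), since for small $t$ we have $a^*(t)\le\|a\|_{E^{(*)}}/\|\chi_{(0,t)}\|_E$, and similarly for $b$. ∎

## 3. Proof of Theorem B

**Lemma 2.** *Let $a\ge0$ with $Pa$ finite, and let $S=\{a\le4^{1/r}Pa\}$. Then $\int_If\le2\int_Sf$ for every nonincreasing $f\ge0$.*

*Proof.* Let $J=(t/2,t)\subset I$. On $J\setminus S$ we have
$$a^r>4\,Pa(t)^r\ge\frac4t\int_Ja^r ,$$
and the right side is twice the mean of $a^r$ over $J$. By Markov's inequality, $S$ contains at least half of $J$ in measure. Summing over the intervals $2^{-k}J$, $k\ge0$, shows that $S$ contains at least half of $(0,t)$.

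Each set $\{f>\lambda\}$ is an interval starting at $0$, so $m\{f>\lambda\}\le2\,m(S\cap\{f>\lambda\})$. Integrate in $\lambda$. ∎

**The first inequality.** By (4) for products, $(xy)^*(t)\le(x^*y^*)(t/2)$. Since $x^*y^*$ is nonincreasing,
$$\|xy\|_{F^{(*)}}\le A_F\|x^*y^*\|_F\le A_F\|x^*\|_{M(E,F)}\|y\|_{E^{(*)}} .$$

**The second inequality.** Let $\|x\|_{M(E^{(*)},F^{(*)})}\le N<\infty$. By (2), it suffices to show that
$$\int_Ix^*yz\le2^{1+2/r}A_EK_EL\,N$$
for all $y,z\ge0$ with $\|y\|_E\le1$ and $\|z\|_{F'}\le1$.

If $0\le x_n\uparrow|x|$, then $x_n^*\uparrow x^*$ and each $x_n$ has multiplier norm at most $N$. By monotone convergence we may therefore assume that $x=\sum_{j=1}^nc_j\chi_{B_j}$, where $c_1>\dots>c_n>0$ and the $B_j$ are disjoint sets of finite measure.

The map $\sigma(s)=\sum_{i<j}m(B_i)+m(B_j\cap(0,s))$, $s\in B_j$, carries Lebesgue measure on $B_j$ to Lebesgue measure on the interval $\{x^*=c_j\}$. Given $f\in E^\downarrow$, let $w=f\circ\sigma$ on $\bigcup_jB_j$ and $w=0$ elsewhere. Then $w^*\le f$ and $(xw)^*=x^*f$. Hence
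$$\|x^*f\|_F\le N\|f\|_E\qquad(f\in E^\downarrow).\tag{7}$$

Put $g=H^*(yz)$. Since $x^*\le Hx^*$, Tonelli's theorem gives
$$\int_Ix^*yz\le\int_I(Hx^*)\,yz=\int_Ix^*g.\tag{8}$$
We have $\|g\|_{E\odot F'}\le L$. So for $\varepsilon>0$ we can write $g=ab$ with $a,b\ge0$ and $\|a\|_E\|b\|_{F'}\le L+\varepsilon$. The function $x^*g$ is nonincreasing. Apply Lemma 2, then (7) with $f=Pa$, then (3):
$$\begin{aligned}
\int_Ix^*g\le2\int_Sx^*ab&\le2^{1+2/r}\int_Ix^*(Pa)\,b\\
&\le2^{1+2/r}N\,\|Pa\|_E\|b\|_{F'}\le2^{1+2/r}A_EK_E(L+\varepsilon)N .
\end{aligned}$$
Letting $\varepsilon\to0$ completes the proof. ∎

## 4. Products, explicit factorization and duality

The remaining commutation results of [6] follow directly.

**Products** [6, Corollary 2]. Let $\rho(\xi,\eta)=\sqrt{\xi\eta}$. Rescaling a pair $(a,b)$ to $(\lambda a,b/\lambda)$ and using the ideal property shows that
$$\|x\|_{X\odot Y}=\big\||x|^{1/2}\big\|_{\rho(X,Y)}^2 .$$
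Also $(|x|^{1/2})^*=(x^*)^{1/2}$. So the two parts of Theorem A give, under their respective hypotheses,
$$\|x\|_{(E\odot F)^{(*)}}\le C_1^2\|x\|_{E^{(*)}\odot F^{(*)}},\qquad\|x\|_{E^{(*)}\odot F^{(*)}}\le C_2^2\|x\|_{(E\odot F)^{(*)}} .$$
Part (i) also shows that $E^{(*)}\odot F^{(*)}\neq\{0\}$.

**Explicit factorization** [6, Theorem 5]. Suppose that $A_E,A_F,K_E,K_F$ are finite, and that $x^*=ab$ with $0\le a\in E$ and $0\le b\in F$. Lemma 1, applied to $|x|^{1/2}$, gives $|x|\le c^2uv$. Hence, with $0/0=0$,
$$x=u\cdot\frac xu,\qquad u=(Pa)\circ\tau,$$
is an explicit factorization satisfying
$$\|u\|_{E^{(*)}}\le A_EK_E\|a\|_E,\qquad\|x/u\|_{F^{(*)}}\le c^2A_FK_F\|b\|_F .$$
The hypothesis in [6] amounts to boundedness of $H_{2r}$ and $H_{2r}^*$ on $E$ and $F$. This implies ours with exponent $2r$.

**Duality** ([3]; [6, Theorem 2]). Suppose that $A_E<\infty$ and that $H^*$ is bounded on $E$. Theorem B with $F=L^1$ and $r=1$ gives $(E^{(*)})'=(E')^{(*)}$. This case lies outside [6, Theorem 3], because $H_r^*$ is unbounded on $F'=L^\infty$. The constants of [6, Theorem 2] are recovered as well:
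$$\|x\|_{(E^{(*)})'}\le\|x^*\|_{E'}\le\|H^*\|_{E\to E}\,\|x\|_{(E^{(*)})'} .$$
The left inequality follows from the Hardy–Littlewood inequality $\int|xy|\le\int x^*y^*$. The right one is (8) with $z=1$, followed by (7) with $f=H^*y$.

## References

1. T. N. Bekjan and M. N. Ospanov, *On products of noncommutative symmetric quasi Banach spaces and applications*, arXiv:1907.10239.
2. C. Bennett and R. Sharpley, *Interpolation of Operators*, Academic Press, 1988.
3. A. Kamińska and M. Mastyło, *Abstract duality Sawyer formula and its applications*, Monatsh. Math. 151 (2007), 223–245.
4. A. Kamińska and Y. Raynaud, *Isomorphic copies in the lattice $E$ and its symmetrization $E^{(*)}$ with applications to Orlicz–Lorentz spaces*, J. Funct. Anal. 257 (2009), 271–331.
5. P. Kolwicz, K. Leśnik and L. Maligranda, *Pointwise products of some Banach function spaces and factorization*, J. Funct. Anal. 266 (2014), 616–659; arXiv:1211.3135.
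6. P. Kolwicz, K. Leśnik and L. Maligranda, *Symmetrization, factorization and arithmetic of quasi-Banach function spaces*, J. Math. Anal. Appl. 470 (2019), 1136–1166; arXiv:1801.05799.
7. J. Lindenstrauss and L. Tzafriri, *Classical Banach Spaces II: Function Spaces*, Springer, 1979.
8. J. V. Ryff, *Measure preserving transformations and rearrangements*, J. Math. Anal. Appl. 31 (1970), 449–458.
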